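\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
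\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Quasilinear Maxwell equations: the Dini threshold]{Exponential stability of quasilinear Maxwell equations with interior conductivity: the Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasilinear anisotropic Maxwell system with strictly positive conductivity in a bounded domain with a perfectly conducting wall. Global existence and exponential decay are known for small $\cH^3$ data, $C^3$ coefficients and simply connected $C^5$ domains. We prove global existence and exponential convergence to equilibrium on $C^{1,\mathrm{Dini}}$ domains of any topology, for material laws that are only piecewise Dini continuous in space. The equilibrium may be large, no magnetic constraints are imposed, and on bounded sets of data smallness is required only in $L^2$. Every rate below that of the linearization is attained. The Dini condition is sharp: for each concave modulus violating it, decay in the supremum norm can be destroyed by the boundary alone or by the conductivity alone.
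\end{abstract}

\maketitle

\section{Introduction}

In this paper we identify the spatial regularity under which small solutions of the quasilinear Maxwell system with strictly positive conductivity exist globally and converge uniformly at an exponential rate. On a bounded domain $\Omega\subset\RR^3$ with boundary $\Gamma$ and outer unit normal $\nu$, the laws of Amp\`ere and Faraday read
\[
\partial_tD=\curl H-J\qquad\text{and}\qquad \partial_tB=-\curl E .
\]
We close them by instantaneous material laws $D=d(x,E)$, $B=b(x,H)$ and $J=j(x,E)$. For a perfectly conducting wall this gives
\begin{equation}\label{eq:maxwell}
\begin{aligned}
\partial_t\, d(x,E)&=\curl H-j(x,E), && t\ge0,\ x\in\Omega,\\
\partial_t\, b(x,H)&=-\curl E, && t\ge0,\ x\in\Omega,\\
E\times\nu&=0, && t\ge0,\ x\in\Gamma,\\
(E,H)(0)&=(E_0,H_0), && x\in\Omega .
\end{aligned}
\end{equation}

This is a symmetric hyperbolic problem with characteristic boundary. Its local theory in $\cH^3$ is due to Spitz \cite{Sp}, and smooth interfaces are treated in \cite{SS}. On this basis, Lasiecka, Pokojovy and Schnaubelt \cite{LPS} showed that small $\cH^3$ data yield global solutions decaying exponentially in $\cH^3$. They assume that $\Omega$ is simply connected, that $\Gamma$ is of class $C^5$, that the coefficients are $C^3$, that $J=\sigma(x)E$ with $\sigma$ positive definite, and that $\Div B=0$ and $\nu\cdot B=0$ initially. Theirs is the closest earlier result. Related theorems for absorbing boundaries, again in a smooth setting, are found in \cite{NuS1,PS}. Localized conductivities are studied for linear laws in \cite{NiS,NuS2,Ph}, and nonlinear laws with memory in \cite{DIW}.

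For linear laws and positive conductivity, the energy decays exponentially on Lipschitz domains for bounded measurable coefficients, see \cite{EKL,El,Wa}. One may therefore ask whether the quasilinear theorem needs any smoothness in $x$. We show that it does, and that the threshold is the Dini condition.

Theorem~\ref{thm:main} gives global existence and exponential convergence for $C^{1,\mathrm{Dini}}$ boundaries and interfaces and piecewise Dini continuous laws. We do not know of an earlier local existence result at this regularity. The theorem needs neither simple connectedness nor magnetic constraints. It applies near equilibria of any size, and the data may be large in the high norm if they are close to the equilibrium in $L^2$. In the smooth case it contains the main result of \cite{LPS}, see Corollary~\ref{cor:H3}. Theorem~\ref{thm:dini} shows that no concave modulus beyond the Dini class is allowed, and Theorem~\ref{thm:rate} identifies the optimal decay rate.

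The proof never differentiates the system in space. Energy estimates for time derivatives essentially require a bound on $\partial_t(E,H)$ in $L^\infty$, which we obtain from the chain
\[
\partial_t^3(E,H)\in L^2\ \Longrightarrow\ \partial_t^2(E,H)\in L^6\ \Longrightarrow\ \partial_t(E,H)\in X .
\]
Here $X\subset L^\infty$ is a Campanato space. It is an algebra on which the static problems are solvable without loss in the modulus, so that the fields can be fed back into the coefficients. The equations control only the curls. The gradient part of $E$ solves an ordinary differential equation in $X$, whose spectrum we locate by elliptic estimates with complex coefficients.

Several ingredients are taken from earlier work. Trading time derivatives for space regularity goes back to Dafermos and Hrusa \cite{DH} and Kato \cite{Ka}. Vector potentials are used for decay estimates in \cite{EKL,El,LPS,Ph}. In \cite{LPS} the charge is handled by a scalar differential equation for a normal derivative, and an $L^2$ splitting similar to ours occurs in \cite{Wa}. Our elliptic estimate follows the Campanato method for laminates \cite{CKV,Do,DX}. That gradient bounds for elliptic equations can fail without a Dini condition is known, see \cite{JMV,Wi}.

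Section~\ref{sec:setting} contains the assumptions and results, and Section~\ref{sec:energy} the linear $L^2$ theory. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, relying on a regularity result which is prepared in Section~\ref{sec:aux} and shown in Section~\ref{sec:reg}. Section~\ref{sec:opt} is devoted to optimality.

\section{Problem setting and main results}\label{sec:setting}

A \emph{modulus} is a bounded nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. We write $f\in C^\omega$ if $|f(x)-f(y)|\le c\,\omega(|x-y|)$, and $f\in C^{1,\omega}$ if $\nabla f\in C^\omega$. Except in Theorem~\ref{thm:dini} and its proof, we impose the Dini condition
\begin{equation}\label{ass:dini}
\omega_1(r):=\int_0^r\frac{\omega(\rho)}{\rho}\dd\rho<\infty .
\end{equation}
Passing to the larger Dini modulus $\sup_{\lambda\ge1}\lambda^{-1/2}\omega(\lambda r)$, we may then assume that $r^{-1/2}\omega(r)$ is nonincreasing.

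Let $\Omega\subset\RR^3$ be a bounded domain of class $C^{1,\omega}$. Let $\Sigma\subset\Omega$ be a finite, possibly empty, union of disjoint compact $C^{1,\omega}$ surfaces without boundary, and denote the components of $\Omega\setminus\Sigma$ by $\Omega_i$. On each $\ol{\Omega_i}\times\RR^3$ we assume that
\begin{equation}\label{ass:laws}
\begin{aligned}
&\partial_\xi^k d,\ \partial_\xi^k b\ \ (k\le4)\ \text{ and }\ \partial_\xi^k j\ \ (k\le3)\ \text{ are continuous},\\
&\partial_\xi^k d,\ \partial_\xi^k b\ \ (k\le3)\ \text{ and }\ \partial_\xi^k j\ \ (k\le2)\ \text{ are $C^\omega$ in $x$, locally uniformly in $\xi$},\\
&\partial_\xi d\ \text{ and }\ \partial_\xi b\ \text{ are symmetric}.
\end{aligned}
\end{equation}

Let $\|\cdot\|_q$ be the norm of $L^q=L^q(\Omega)$, $\langle\cdot,\cdot\rangle$ the inner product of $L^2$, and $\cH^k=W^{k,2}(\Omega)$. Range spaces are omitted. The space $X$ consists of all $f\in L^\infty$ for which
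\[
\|f\|_X=\|f\|_\infty+\max_i\sup_{x\in\RR^3,\ 0<r\le1}\ \frac1{\omega(r)}\inf_{m}\Big(r^{-3}\int_{\Omega_i\cap B(x,r)}|f-m|^2\dd y\Big)^{1/2}
\]
is finite, where $m$ ranges over the constants. For a H\"older modulus it is the piecewise H\"older space. It always contains the piecewise $C^\omega$ functions, and hence $W^{1,6}(\Omega)$. Comparing means over dyadic balls, one sees that $f\in X$ has the modulus of continuity $c\|f\|_X\omega_1$ on each $\Omega_i$, cf.\ \cite{Spa}. Closed balls of $X$ are thus compact in $L^\infty$ and in $L^2$. This fact and the definition yield
\begin{equation}\label{est:X}
\|f\|_\infty\le\kappa\|f\|_X+c_\kappa\|f\|_2\quad(\kappa>0),\qquad
\|fg\|_X\le c\big(\|f\|_\infty\|g\|_X+\|f\|_X\|g\|_\infty\big).
\end{equation}
If $\phi(x,\xi)$ is piecewise $C^\omega$ in $x$ and Lipschitz in $\xi$, locally uniformly, the definition also gives $\|\phi(\cdot,f)\|_X\le c(\|f\|_\infty)(1+\|f\|_X)$. Likewise, a bounded inverse of a matrix in $X$ belongs to $X$.

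We write $y=(y_E,y_H)$ for fields with values in $\RR^3\times\RR^3$. The operator
\[
\cM y=(\curl y_H,-\curl y_E),\qquad \cD=\cH_0(\curl)\times\cH(\curl),
\]
is skew-adjoint in $L^2$. Its domain $\cD$ encodes the boundary condition and the tangential continuity across $\Sigma$. The space $\cR=\curl\cH_0(\curl)$ is closed in $L^2$, and its orthogonal complement consists of the curl-free fields. If $\Omega$ is simply connected, then $\cR=\{B\in L^2\,|\,\Div B=0,\ \nu\cdot B=0\}$.

For $u=(E,H)$ we put $\theta(u)=(d(\cdot,E),b(\cdot,H))$ and $j(u)=(j(\cdot,E),0)$. Derivatives with respect to $u$ are denoted by $\theta^{(k)}$ and $j^{(k)}$, and time derivatives by primes. We set $a(u)=\theta^{(1)}(u)$ and $s(u)=j^{(1)}(u)$. Then \eqref{eq:maxwell} becomes
\[
\theta(u)'+j(u)=\cM u,\qquad u(0)=u_0 .
\]
An \emph{equilibrium} is a field $u_*=(E_*,H_*)\in X\cap\cD$ with $\cM u_*=j(u_*)$. We write $a_*=a(u_*)=\diag(\ep_*,\mu_*)$ and $s_*=s(u_*)=\diag(\sigma_*,0)$, and require that
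\begin{equation}\label{ass:pos}
\ep_*,\ \mu_*,\ \sigma_*\ge2\eta I\qquad\text{for some }\eta>0
\end{equation}
as quadratic forms. The matrix $\sigma_*$ need not be symmetric. Fix $\delta_0\in(0,1]$ such that $\partial_\xi d,\partial_\xi b,\partial_\xi j\ge\eta I$ within distance $\delta_0$ of $u_*(x)$.

\begin{exa}
Take the Kerr law $d=\ep(x)E+\chi(x)|E|^2E$ with $b=\mu(x)H$ and $j=\sigma(x)E$. Let the coefficients be piecewise H\"older continuous, and let $\ep,\mu,\sigma$ be symmetric and uniformly positive definite. Then \eqref{ass:laws} holds, and each $(0,H_*)$ with curl-free $H_*\in X$ is an equilibrium satisfying \eqref{ass:pos}.
\end{exa}

If $a(u_0)$ is uniformly positive definite, the formal time derivatives $u_k$ at $t=0$ are given by
\begin{equation}\label{def:jets}
\begin{aligned}
a(u_0)u_1&=\cM u_0-j(u_0),\\
a(u_0)u_2&=\cM u_1-s(u_0)u_1-\theta^{(2)}[u_1,u_1],\\
a(u_0)u_3&=\cM u_2-s(u_0)u_2-j^{(2)}[u_1,u_1]-3\theta^{(2)}[u_1,u_2]-\theta^{(3)}[u_1,u_1,u_1],
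\end{aligned}
\end{equation}
with all derivatives evaluated at $u_0$. We call such a field $u_0$ \emph{admissible} if $u_0,u_1\in X\cap\cD$ and $u_2\in L^6\cap\cD$, and we then put
\[
z(u_0)=\|u_1\|_X+\|u_2\|_6+\|u_3\|_2 .
\]
For smooth coefficients, $\cH^3$ data with the usual compatibility conditions are admissible. Lemma~\ref{lem:data} provides many admissible data in general. Solutions are sought in
\[
\cG=C^1(\RR_+,X)\cap C^2(\RR_+,L^6\cap\cD)\cap C^3(\RR_+,L^2),\qquad \RR_+=[0,\infty).
\]

\begin{thm}\label{thm:main}
Let $\Omega$ and $\Sigma$ be as above, assume \eqref{ass:dini} and \eqref{ass:laws}, and let $u_*$ be an equilibrium satisfying \eqref{ass:pos}. Then there is a rate $\gamma>0$, and for every $R>0$ there are $r,M>0$, with the following property. If $u_0$ is admissible and
\begin{equation}\label{ass:data}
\|u_0\|_X+z(u_0)\le R,\qquad\|u_0-u_*\|_2\le r,
\end{equation}
then \eqref{eq:maxwell} has a solution $u\in\cG$, and there is an equilibrium $u_\infty=(E_*,H_\infty)$ such that
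\begin{equation}\label{est:main}
\|u(t)-u_\infty\|_X+\|u'(t)\|_X+\|u''(t)\|_6+\|u'''(t)\|_2\le M\e^{-\gamma t}z(u_0)\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, $\|u(t)-u_*\|_\infty\le\delta_0$ and $\|u(t)-u_*\|_2\le M\|u_0-u_*\|_2^{1/2}$. On each interval $[0,T]$, the solution is unique among those for which $u$ and $u'$ are bounded. The limit is the only equilibrium with $\|u_\infty-u_*\|_\infty\le\delta_0$ and $b(H_\infty)-b(H_0)\in\cR$.
\end{thm}

By the \emph{smooth setting} we mean the regularity hypotheses of \cite{LPS}: $\Gamma\in C^5$, $\Sigma=\emptyset$, $d=\ep(x,E)E$, $b=\mu(x,H)H$ and $j=\sigma(x)E$ for symmetric matrices with $\ep,\mu,\partial_\xi\ep,\partial_\xi\mu,\sigma\in C^3$, and \eqref{ass:laws} and \eqref{ass:pos} hold with $u_*=0$. Here we take $X=C^{1/2}(\ol\Omega)$.

\begin{cor}\label{cor:H3}
In the smooth setting, for every $R>0$ there are $r,M>0$ such that the following holds. If $\|u_0\|_{\cH^3}\le R$, $\|u_0\|_2\le r$, and the electric parts of $u_0,u_1,u_2$ have zero tangential trace, then the solution is global and
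\[
\sum_{k=0}^3\|\partial_t^k(u(t)-u_\infty)\|_{\cH^{3-k}}\le M\e^{-\gamma t}\|u_0\|_{\cH^3}\qquad\text{for all }t\ge0 .
\]
We have $u_\infty=0$ if and only if $b(H_0)\in\cR$.
\end{cor}

The next consequence involves no smallness at all.

\begin{cor}\label{cor:bounded}
Assume \eqref{ass:dini} and \eqref{ass:laws}. Let $j(\cdot,0)=0$, and let $\partial_\xi d,\partial_\xi b,\partial_\xi j$ be positive definite on each $\ol{\Omega_i}\times\RR^3$. Then every solution $u\in\cG$ with $\sup_t\big(\|u(t)\|_X+z(u(t))\big)<\infty$ converges exponentially to an equilibrium in the norms of \eqref{est:main}.
\end{cor}

The linearization $A=a_*^{-1}(\cM-s_*)$ generates a semigroup $S(t)$ on $L^2$ which leaves the space $Z=\{y\in L^2\,|\,\mu_*y_H\in\cR\}$ invariant. Let $-\gamma_*$ be its growth bound on $Z$.

\begin{thm}\label{thm:rate}
Fix $R>\|u_*\|_X$, and consider the solutions from Theorem~\ref{thm:main} with $u_\infty=u_*$. If $0<\beta<\gamma_*$, there is a constant $K$ such that all of them satisfy
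\[
\|u(t)-u_*\|_2\le K\e^{-\beta t}\|u_0-u_*\|_2\quad\text{and}\quad\|u(t)-u_*\|_X\le K\e^{-\beta t}\qquad\text{for }t\ge0.
\]
If $\beta>\gamma_*$, the first inequality fails for every $K$.
\end{thm}

Every limit $u_\infty$ again satisfies \eqref{ass:pos}, with $\eta/2$ in place of $\eta$. Hence, from some time on, the theorem applies to each solution with its own limit as reference state.

Finally, \eqref{ass:dini} cannot be weakened. A \emph{weak solution} of \eqref{eq:maxwell} is a function $u\in L^\infty(\RR_+\times\Omega)$ such that $\int_0^tu\in\cD$ and $\theta(u(t))-\theta(u_0)+\int_0^tj(u)=\cM\int_0^tu$ for a.e.\ $t$.

\begin{thm}\label{thm:dini}
Let $\omega$ be a concave modulus violating \eqref{ass:dini}. Let $d$ and $b$ be arbitrary smooth laws, independent of $x$, which vanish at $0$ and have positive definite derivatives there, and let $j=\sigma(x)E$. Then there exist
\begin{itemize}
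\item[a)] a $C^{1,\omega}$ domain diffeomorphic to a ball, with $\sigma=I$, and
\item[b)] a smooth convex domain with a symmetric, uniformly positive definite $\sigma\in C^\omega(\ol\Omega)$,
\end{itemize}
such that in either case the following holds. There are data $u_0^\tau=(E_0^\tau,0)$ for which $u_0^\tau,\dots,u_3^\tau$ tend to $0$ in $C_c^\infty(\Omega)$ as $\tau\to0+$, and none of them has a weak solution with $\int_0^\infty\|u(t)\|_\infty\dd t<\infty$.
\end{thm}

For such data, the conclusion of Theorem~\ref{thm:main} with $u_*=0$ would give exponential decay to $0$ in $L^\infty$. Theorem~\ref{thm:dini} rules this out; it does not exclude decay in weaker norms.

Below, constants $c$ depend only on the geometry, the laws, $u_*$ and the rate in use. Constants $C$ may also depend on bounds such as $R$. None of them depends on the time interval.

\section{Energy and decay inequalities}\label{sec:energy}

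All time derivatives of a solution satisfy linear systems of the form
\begin{equation}\label{eq:lin}
(ay+h)'+sy+f=\cM y\qquad\text{on }[0,T].
\end{equation}
Throughout, $a=\diag(a_E,a_H)\ge\eta I$ is symmetric, $s=\diag(s_E,0)$ and $f=(f_E,0)$. We abbreviate $C([0,T],Y)$ by $C(Y)$, and so on. In this section let $a\in C^1(L^\infty)$, $s\in C(L^\infty)$, $h\in W^{1,\infty}(L^2)$ and $f\in L^\infty(L^2)$. A weak solution with initial value $y_0\in L^2$ is a function $y\in L^\infty(L^2)$ such that $\int_0^ty\in\cD$ and the integrated form of \eqref{eq:lin} holds for a.e.\ $t$. We use the flux condition
\begin{equation}\label{ass:flux}
(ay+h)_H(0)\in\cR
\end{equation}
and the weighted norms
\[
|y|_Y=\operatorname*{ess\,sup}_{0\le t\le T}\e^{\gamma t}\|y(t)\|_Y,\qquad|y|_q=|y|_{L^q}.
\]

\begin{prop}\label{prop:decay}
There are $\gamma_1,\delta_1>0$ with the following property. Let $\|a-a_*\|_\infty+\|s-s_*\|_\infty+\|a'\|_\infty\le\delta_1$ on $[0,T]$, $h\in C^1(L^2)$, $f\in C(L^2)$ and $0\le\gamma\le\gamma_1$. Then each weak solution of \eqref{eq:lin} with \eqref{ass:flux} satisfies
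\begin{equation}\label{est:decay}
|y|_2\le c\big(\|y(0)\|_2+|h|_2+|h'|_2+|f|_2\big).
\end{equation}
\end{prop}

We first collect the basic facts on \eqref{eq:lin}.

\begin{lem}\label{lem:lin}
\textup{a)} For each $y_0\in L^2$ there is a unique weak solution. It belongs to $C(L^2)$, and
\begin{equation}\label{eq:energy}
\ddt\langle ay,y\rangle=-\langle a'y,y\rangle-2\langle sy+f+h',y\rangle .
\end{equation}

\textup{b)} Let $h=f=0$, $a\in C^3(L^\infty)$ and $s\in C^2(L^\infty)$. If $y_0$ and $y_1=a(0)^{-1}(\cM-a'(0)-s(0))y_0$ belong to $\cD$, then $y\in C^2(L^2)\cap C^1(\cD)$.
\end{lem}

\begin{proof}
a) The operators $\pm a(t)^{-1}\cM$ have the common domain $\cD$ and are strongly $C^1$ in $t$. They are skew-adjoint for the norms $\|a(t)^{1/2}\cdot\|_2$, which depend on $t$ in a Lipschitz manner, so they form stable families. By Kato's theorem \cite[Theorem~5.4.8]{Pa}, the equation $a\phi'=\cM\phi$ is solved in both time directions by an evolution family on $L^2$, and data in $\cD$ give solutions in $C^1(L^2)\cap C(\cD)$.

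Duhamel's formula then solves $ay'=\cM y+ag$. For $y_0\in\cD$ and $g\in C(\cD)$ the solution is classical. The integrated equation and the energy identity extend to $y_0\in L^2$ and $g\in L^1(L^2)$ by density. The bounded term $(a'+s)y$ is included by Picard iteration.

For uniqueness, let $y$ be a weak solution with $y_0=h=f=0$. Testing with a classical solution $\phi$ gives $\langle ay,\phi\rangle(t)=-\int_0^t\langle sy,\phi\rangle$. As $\phi(t)\in\cD$ is arbitrary, Gronwall's lemma yields $y=0$.

b) We differentiate the equation formally twice and regard the result as an equation for $w=y''$, substituting $y'=y_1+\int_0^tw$ and $y=y_0+\int_0^ty'$. The value $w(0)$ is taken from the once differentiated equation. This is a bounded Volterra perturbation of the problem in a), so it has a solution $w\in C(L^2)$. Two integrations show the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
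Let $\delta_1\le\eta$, $w=ay+h$ and $g=\|h\|_2+\|h'\|_2+\|f\|_2$. We have $w_H(t)=w_H(0)-\curl\int_0^ty_E\in\cR$. Let $\Pi$ be the $L^2$-orthogonal projection onto the complement of the curl-free fields in $\cH_0(\curl)$. Since $\cR$ is closed, there is a unique $W(t)\in\Pi\cH_0(\curl)$ with $\curl W=w_H$. It satisfies $\|W\|_2\le c\|w_H\|_2$ and $W'=-\Pi y_E$. In particular, $W\in C(\cH_0(\curl))\cap C^1(L^2)$ may be used to test the first equation of \eqref{eq:lin}. With Young's inequality we obtain
\[
\ddt\langle w_E,W\rangle=\langle y_H,w_H\rangle-\langle s_Ey_E+f_E,W\rangle-\langle w_E,\Pi y_E\rangle
\ge\tfrac\eta2\|y_H\|_2^2-c\|y_E\|_2^2-cg^2 .
\]
Identity \eqref{eq:energy} gives
\[
\ddt\langle ay,y\rangle\le-2\eta\|y_E\|_2^2+\delta_1\|y\|_2^2+2g\|y\|_2 .
\]
Set $L=\langle ay,y\rangle-\kappa\langle w_E,W\rangle$. Choosing first $\kappa>0$ and then $\delta_1$ small, we arrive at
\[
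\tfrac\eta2\|y\|_2^2-cg^2\le L\le c(\|y\|_2^2+g^2),\qquad L'\le-\tfrac{\kappa\eta}4\|y\|_2^2+cg^2 .
\]
Hence $L'\le-4\gamma_1L+cg^2$ for some $\gamma_1>0$, and \eqref{est:decay} follows by integration.
\end{proof}

\section{Higher-order estimates and proof of Theorem~\ref{thm:main}}\label{sec:main}

The spatial regularity comes from the next result, which is proved in Section~\ref{sec:reg}. It involves the charge relaxation rate
\[
\gamma_c=\inf\Big\{\frac{\sigma_*(x)\xi\cdot\xi}{\ep_*(x)\xi\cdot\xi}\ \Big|\ x\in\Omega\setminus\Sigma,\ \xi\in\RR^3\setminus\{0\}\Big\}>0 .
\]

\begin{prop}\label{prop:reg}
Let $(Y,Y^-)$ be $(L^6,L^2)$ or $(X,L^6)$. Let $a,s\in C(X)$ and $h,f\in C(Y)$, and let $y\in C(\cD)$ solve \eqref{eq:lin} with $y(0)\in Y$ and $\cM y\in C(Y^-)$.

\textup{a)} There is a number $\delta_2>0$, independent of $a$ and $s$, such that $y\in C(Y)$ if $\|a-a_*\|_\infty\le\delta_2$ on $[0,T]$.

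\textup{b)} Let $a=a_*$, $s=s_*$ and $0\le\gamma<\gamma_c$. If $\gamma>0$, assume \eqref{ass:flux}. Then
\begin{equation}\label{est:reg}
|y|_Y\le c\big(\|y(0)\|_Y+|\cM y|_{Y^-}+|y|_2+|h|_Y+|f|_Y\big).
\end{equation}
In the smooth setting, this also holds for $(Y,Y^-)=(\cH^k,\cH^{k-1})$ with $k\in\{1,2,3\}$.
\end{prop}

We fix $\gamma=\min\{\gamma_1,\gamma_c/2\}$ and set $N(v)=|v|_X+|v'|_6+|v''|_2$. Taylor's formula in time, \eqref{est:X} and H\"older's inequality give
\begin{equation}\label{est:interp}
|v'|_2\le\kappa|v''|_2+c_\kappa|v|_2,\qquad|v|_\infty+|v'|_4\le\kappa N(v)+c_\kappa|v|_2
\end{equation}
for all $\kappa>0$, uniformly in $1\le T\le\infty$. For an admissible $u_0$ and $T=\infty$, let
\[
\cK(\Lambda,\rho)=\{v\in W^{2,\infty}(\RR_+,L^2)\,|\,v(0)=u_1,\ N(v)\le\Lambda,\ |v|_2\le\rho\}.
\]
This set is convex. It is compact in $C_0(\RR_+,L^2)$ by the Arzel\`a--Ascoli theorem and lower semicontinuity of the norms. Given $\tilde v\in\cK(\Lambda,\rho)$, we put $\tilde u=u_0+\int_0^t\tilde v$, $a=a(\tilde u)$ and $s=s(\tilde u)$. Then $a,s\in C(X)\cap C^1(L^\infty)$. If $\|\tilde u-u_*\|_\infty\le\delta_0$, we define $v=\Phi\tilde v$ as the weak solution of
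\begin{equation}\label{eq:v}
(av)'+sv=\cM v,\qquad v(0)=u_1 .
\end{equation}
The point of the following estimate is that $c_1$ does not depend on $R$ and $\Lambda$.

\begin{prop}\label{prop:high}
There is a constant $c_1$ such that for all $R,\Lambda>0$ there are $\rho,C_2>0$ with the following property. If $u_0$ is admissible, $\|u_0\|_X\le R$ and $\|u_0-u_*\|_2\le\rho$, then $\Phi:\cK(\Lambda,\rho)\to C_0(\RR_+,L^2)$ is defined and continuous, and
\begin{equation}\label{est:high}
|\Phi\tilde v|_2\le c_1\|u_1\|_2,\qquad N(\Phi\tilde v)\le c_1z(u_0)+C_2\|u_1\|_2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{1) The coefficients.} Let $\delta\in(0,\delta_0]$ be small; it is fixed below, independently of $R$ and $\Lambda$. By \eqref{est:X} and \eqref{est:interp}, for small $\rho=\rho(\delta,R,\Lambda)$ we have $\|\tilde u-u_*\|_\infty+\|\tilde v\|_\infty+\|\tilde v'\|_4\le\delta$ at all times. The chain rule and \eqref{ass:laws} then yield
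\begin{equation}\label{est:coeff}
\begin{aligned}
\|a-a_*\|_\infty+\|s-s_*\|_\infty+\|a'\|_\infty+\|s'\|_\infty+\|a''\|_4+\|s''\|_4&\le c\delta,\\
1+\|a-a_*\|_X+\|s-s_*\|_X+\|a'''\|_2&\le C_1=C_1(R,\Lambda).
\end{aligned}
\end{equation}
We require $c\delta\le\min\{1,\delta_1,\delta_2\}$. In steps 2)--4) we assume that $\tilde v\in C^2(\RR_+,X)$ and work on $[0,T]$ with $1\le T<\infty$.

\smallskip
\emph{2) Regularity.} Now $a\in C^3(L^\infty)$ and $s\in C^2(L^\infty)$. By \eqref{def:jets}, Lemma~\ref{lem:lin}\,b) applies with $y_1=u_2$. Hence $v\in C^2(L^2)\cap C^1(\cD)$ and
\begin{align}
(av'+a'v)'+sv'+s'v&=\cM v',\label{eq:v1}\\
(av''+2a'v'+a''v)'+sv''+2s'v'+s''v&=\cM v'',\label{eq:v2}
\end{align}
the latter in the weak sense. The flux condition holds for \eqref{eq:v}, \eqref{eq:v1} and \eqref{eq:v2}, because the fields in \eqref{ass:flux} equal $(\cM u_k)_H$ for $k=0,1,2$.

Proposition~\ref{prop:reg}\,a), applied in turn to \eqref{eq:v}, \eqref{eq:v1} and again \eqref{eq:v}, gives $v\in C(L^6)$, $v'\in C(L^6)$ and $v\in C(X)$. So $N:=N(v)$ is finite. Comparing \eqref{eq:v1} with \eqref{def:jets}, we find
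\[
a(u_0)(v''(0)-u_3)=\theta^{(2)}(u_0)[u_2-\tilde v'(0),u_1].
\]
Since $\|u_1\|_\infty,\|\tilde v'(0)\|_4\le1$, it follows that $\|v''(0)\|_2\le cz_0$, where $z_0=z(u_0)$.

\smallskip
\emph{3) Estimates in $L^2$.} Proposition~\ref{prop:decay} for \eqref{eq:v} gives $|v|_2\le c\|u_1\|_2$. In \eqref{eq:v2} we have
\[
h=2a'v'+a''v,\qquad h'=2a'v''+3a''v'+a'''v,\qquad f=2s'v'+s''v .
\]
By \eqref{est:coeff}, all these terms are bounded by $c\delta N$ in $|\cdot|_2$, except for $|a'''v|_2\le C_1|v|_\infty$. Set $\Theta=z_0+\delta N+C_1|v|_\infty$. Proposition~\ref{prop:decay}, \eqref{est:interp} and \eqref{eq:v1} successively yield
\[
|v''|_2\le c\Theta,\qquad|v'|_2\le c\Theta,\qquad|\cM v'|_2\le c\Theta .
\]

\smallskip
\emph{4) Estimates in $L^6$ and $X$.} We write \eqref{eq:v1} with the coefficients $a_*$ and $s_*$, so that $h=(a-a_*)v'+a'v$ and $f=(s-s_*)v'+s'v$. Then $|h|_6+|f|_6\le c\delta N$, and \eqref{est:reg} gives $|v'|_6\le c\Theta$. Hence $|\cM v|_6\le c\Theta$ by \eqref{eq:v}.

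In the same way we write \eqref{eq:v} with $h=(a-a_*)v$ and $f=(s-s_*)v$. The product estimate in \eqref{est:X} shows that $|h|_X+|f|_X\le c\Theta$, and so $|v|_X\le c\Theta$. Altogether,
\[
N\le c\big(z_0+\delta N+C_1|v|_\infty\big).
\]
We fix $\delta$ with $c\delta\le\frac14$ and use \eqref{est:interp} in the form $cC_1|v|_\infty\le\frac14N+C|v|_2$. Letting $T\to\infty$, we obtain \eqref{est:high}.

\smallskip
\emph{5) Approximation and continuity.} Suppose that $\tilde v_n\to\tilde v$ in $C_0(\RR_+,L^2)$, that the $\tilde v_n$ obey the bounds of step~1), and that they satisfy \eqref{est:high}. By compactness, a subsequence of $(\Phi\tilde v_n)$ converges to some $v$ with the bounds in \eqref{est:high}. The coefficients converge in $L^\infty$, locally uniformly in $t$. Thus $v$ solves \eqref{eq:v}. By uniqueness, $v=\Phi\tilde v$ and the whole sequence converges.

For general $\tilde v\in\cK(\Lambda,\rho)$, take mollifiers $\ph_n\ge0$ supported in $(0,1/n)$ and set
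\[
\hat v_n(t)=\int\ph_n(\tau)\tilde v(t+\tau)\dd\tau,\qquad\tilde v_n(t)=\hat v_n(t)+\e^{-\gamma t}(u_1-\hat v_n(0)).
\]
Then $\tilde v_n\in C^\infty(\RR_+,X)\cap\cK(c\Lambda,3\rho)$ and $\tilde v_n\to\tilde v$. We choose $\rho$ and $C_2$ so that steps 1)--4) apply on $\cK(c\Lambda,3\rho)$. The preceding paragraph now proves first \eqref{est:high} and then the continuity of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1) Existence.} Enlarge $c_1\ge1$ so that $N(\e^{-\gamma t}u_1)\le c_1\|u_1\|_X$. Put $\Lambda=c_1R+1$, and take $\rho$ and $C_2$ from Proposition~\ref{prop:high}. For small $r\le\rho$ we have $\|u_0-u_*\|_\infty\le\delta_0$. We multiply the identity
\[
a(u_0)u_1=\cM(u_0-u_*)-j(u_0)+j(u_*)
\]
by $u_1$ and use skew-adjointness and \eqref{def:jets}. This gives
\begin{equation}\label{est:u1}
\eta\|u_1\|_2^2\le\big(\|\cM u_1\|_2+c\|u_1\|_2\big)\|u_0-u_*\|_2\le C\|u_0-u_*\|_2 .
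\end{equation}
We decrease $r$ until $c_1\|u_1\|_2\le\rho$ and $C_2\|u_1\|_2\le1$. Then $\cK(\Lambda,\rho)$ contains $\e^{-\gamma t}u_1$ and is invariant under $\Phi$. Schauder's theorem provides a fixed point $v$, and $N(v)\le Cz(u_0)$. Set $u=u_0+\int_0^tv$. The integrated form of \eqref{eq:v} reads
\[
\theta(u)'-a(u_0)u_1+j(u)-j(u_0)=\cM(u-u_0),
\]
so $u$ solves \eqref{eq:maxwell}. We have $\|u-u_*\|_\infty\le\delta_0$ by construction. The asserted bound on $\|u-u_*\|_2$ follows from \eqref{est:high} and \eqref{est:u1}.

\smallskip
\emph{2) Continuity in time.} By \eqref{est:coeff}, the functions $av$ and $sv$ belong to $W^{2,\infty}(L^2)$, and $2a'v'+a''v$ to $W^{1,\infty}(L^2)$. As $\cM$ is closed, \eqref{eq:v} holds for all $t$ and \eqref{eq:v1} for a.e.\ $t$. In particular, $v'$ is bounded in $\cD$. Equation \eqref{eq:v1} then says that $v''$ is a weak solution of \eqref{eq:v2}. Lemma~\ref{lem:lin} yields $v''\in C(L^2)$, and \eqref{eq:v1} gives $v'\in C(\cD)$. Proposition~\ref{prop:reg}\,a), used three times as before, shows that $u\in\cG$.

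\smallskip
\emph{3) The limit.} The field $u_\infty=u_0+\int_0^\infty v$ belongs to $X$ and satisfies \eqref{est:main}. It is an equilibrium since $\cM$ is closed. Moreover, $b(H_\infty)-b(H_0)$ is the limit of $-\curl\int_0^tE$ and thus belongs to $\cR$.

Let $\hat u$ be any equilibrium with $\|\hat u-u_*\|_\infty\le\delta_0$. Then
\[
0=\langle\cM(\hat u-u_*),\hat u-u_*\rangle=\langle j(\hat u)-j(u_*),\hat u-u_*\rangle\ge\eta\|\hat E-E_*\|_2^2 .
\]
Hence $\hat E=E_*$ and $\curl\hat H=\curl H_*$. This applies to $u_\infty$ as well. If also $b(\hat H)-b(H_0)\in\cR$, then $0=\langle b(\hat H)-b(H_\infty),\hat H-H_\infty\rangle\ge\eta\|\hat H-H_\infty\|_2^2$.

\smallskip
\emph{4) Uniqueness.} Let $\hat u$ be another solution with $\hat u$ and $\hat u'$ bounded. The difference $w=u-\hat u$ satisfies
\[
a(u)w'=\cM w-(a(u)-a(\hat u))\hat u'-j(u)+j(\hat u).
\]
So $\ddt\langle a(u)w,w\rangle$ is bounded by a multiple of $\|w\|_2^2$, and $w=0$.
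\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The density $e(u)=\int_0^1\tau\,a(\tau u)u\cdot u\dd\tau$ is nonnegative. By the symmetry of $a$, its gradient is $a(u)u$. Since $u$ is bounded, it follows that
\[
\ddt\int_\Omega e(u)\dd x=-\langle j(u),u\rangle\le-C^{-1}\|E\|_2^2 .
\]
Thus $E\in L^2(\RR_+,L^2)$. As $E'$ and $E''$ are bounded in $L^2$, both $E(t)$ and $E'(t)$ tend to $0$ in $L^2$, and so does $\curl H(t)$. By compactness, $u(t_n)\to(0,H_*)$ in $L^2$ for some times $t_n\to\infty$ and a curl-free $H_*\in X$. This equilibrium satisfies \eqref{ass:pos}, and Theorem~\ref{thm:main} applies to the initial value $u(t_n)$ for large $n$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Scalar elliptic problems}
Piecewise $C^1$ regularity under Dini conditions is shown in \cite{Do,DX}. We need boundedness on the space $X$ itself, for complex coefficients and both boundary conditions, and therefore include a proof.

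\begin{prop}\label{prop:ell}
Let $\alpha\in X$ be a complex $3\times3$ matrix with $\re(\alpha\xi\cdot\ol\xi)\ge\eta_0|\xi|^2$ for all $\xi\in\CC^3$ and some $\eta_0>0$. Let $V$ be $\cH^1_0$ or $\cH^1$. For $F\in L^2$ put $\cT F=\nabla p$, where $p\in V$ and $\alpha\nabla p-F\perp\nabla V$. Then $\cT$ is bounded on $L^2$, $L^6$ and $X$.
\end{prop}

\begin{proof}
The case of $L^2$ is the Lax--Milgram lemma. Let $F\in X$. In this proof the constants also depend on $\alpha$.

\smallskip
\emph{1) Localization.} Near a point of $\Gamma$ or $\Sigma$, we flatten the surface to $\{x_3=0\}$ by a $C^{1,\omega}$ change of variables. This multiplies $\alpha$ and $F$ by $C^\omega$ matrices and preserves the class $X$. At $\Gamma$ we then reflect by $\varsigma=\diag(1,1,-1)$. We extend $\alpha$ by $\varsigma\alpha(\varsigma x)\varsigma$, and $(p,F)$ by $\mp(p(\varsigma x),\varsigma F(\varsigma x))$, with the upper sign if $V=\cH^1_0$. In all cases we obtain $\Div(\alpha\nabla p-F)=0$ in a ball, where $\alpha$ and $F$ are of class $X$ on both sides of $\{x_3=0\}$. Put
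\[
U=\big(\partial_1p,\ \partial_2p,\ (\alpha\nabla p-F)_3\big).
\]
Since $|\alpha_{33}|\ge\eta_0$, we recover $\nabla p$ from
\begin{equation}\label{eq:recover}
\partial_3p=\alpha_{33}^{-1}(U_3+F_3-\alpha_{31}U_1-\alpha_{32}U_2).
\end{equation}
We consider small balls $B_r=B(x_0,r)$ whose center lies in the concentric ball of half the radius. Let $\|\cdot\|_{(r)}$ be the quadratic mean over $B_r$, $m(r)$ the mean of $U$, and $\phi(r)=\|U-m(r)\|_{(r)}$.

\smallskip
\emph{2) The frozen problem.} On each of the sets $B_r\cap\{\pm x_3>0\}$ we replace $\alpha$ and $F$ by their means, obtaining $\hat\alpha$ and $\hat F$. Let $\hat p\in p+\cH^1_0(B_r)$ solve $\Div(\hat\alpha\nabla\hat p-\hat F)=0$, and define $\hat U$ accordingly. We claim that
\begin{equation}\label{est:frozen}
r\|\nabla\hat U\|_{L^\infty(B_{r/2})}\le c\|\hat U-m\|_{(r)}\qquad\text{for all }m\in\CC^3 .
\end{equation}
By scaling, let $r=1$. Take $g=\partial_i\hat p-m_i$ with $i\in\{1,2\}$. Difference quotients show that $g$ and all its derivatives in $(x_1,x_2)$ solve $\Div(\hat\alpha\nabla g)=0$. Caccioppoli's inequality thus bounds each tangential derivative of $\nabla g$ in $L^2(B_{3/4})$ by a multiple of $\|g\|_{L^2(B_1)}$. The same is true for $W=(\partial_1g,\partial_2g,(\hat\alpha\nabla g)_3)$, and also for $\partial_3W$, because
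\[
\partial_3W_l=\partial_l\partial_3g\quad(l=1,2),\qquad\partial_3W_3=-(\hat\alpha\,\partial_1\nabla g)_1-(\hat\alpha\,\partial_2\nabla g)_2 .
\]
Sobolev's embedding, applied separately in $x_3$ and in $(x_1,x_2)$, bounds $W$ and hence $\nabla g$ on $B_{1/2}$. The same identities for $\hat p$ give $|\nabla\hat U|\le c(|\nabla\partial_1\hat p|+|\nabla\partial_2\hat p|)$. This proves \eqref{est:frozen}.

\smallskip
\emph{3) Comparison.} Testing the difference of the two equations with $p-\hat p$, we get
\[
\|U-\hat U\|_{(r)}\le c\|(\alpha-\hat\alpha)\nabla p\|_{(r)}+c\|F-\hat F\|_{(r)} .
\]
On $B_r$ we have $|\alpha-\hat\alpha|\le c\,\omega_1(r)$, whereas $\|\alpha-\hat\alpha\|_{(r)}\le c\,\omega(r)$. Formula \eqref{eq:recover} gives $|\nabla p|\le c(|U-m(r)|+|m(r)|+\|F\|_\infty)$. Therefore
\[
\|U-\hat U\|_{(r)}\le c\,\omega_1(r)\phi(r)+c\,\omega(r)\big(|m(r)|+\|F\|_X\big).
\]
Together with \eqref{est:frozen}, this yields for $0<\kappa\le\frac12$
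\[
\phi(\kappa r)\le c\big(\kappa+\kappa^{-3/2}\omega_1(r)\big)\phi(r)+c\kappa^{-3/2}\omega(r)\big(|m(r)|+\|F\|_X\big).
\]
We fix first $\kappa$ and then $r_0$ such that the factor in front of $\phi(r)$ is at most $\frac12\kappa^{1/2}$ for $r\le r_0$.

\smallskip
\emph{4) Iteration.} Let $r\le r_0$, $r_k=\kappa^kr$, $\phi_k=\phi(r_k)$ and $m_k=m(r_k)$. Then
\begin{equation}\label{est:iter}
\phi_{k+1}\le\tfrac12\kappa^{1/2}\phi_k+c\,\omega(r_k)\big(|m_k|+\|F\|_X\big),\qquad|m_{k+1}-m_k|\le c\phi_k .
\end{equation}
Since $\sum_k\omega(r_k)\le c\,\omega_1(r)$, summation gives
\[
\max_{k\le l}|m_k|\le|m_0|+c\sum_{k\le l}\phi_k\le c\|U\|_{(r)}+c\,\omega_1(r)\Big(\max_{k\le l}|m_k|+\|F\|_X\Big).
\]
For sufficiently small $r$ we absorb the maximum, and obtain
\begin{equation}\label{est:means}
\sup_k|m_k|\le c\big(\|U\|_{(r)}+\|F\|_X\big).
\end{equation}
Fix such an $r$. By the $L^2$ bound, the right-hand side is at most $c\|F\|_X$, which bounds $U$ at its Lebesgue points. As $\omega(r_{k+1})\ge\kappa^{1/2}\omega(r_k)$, inequality \eqref{est:iter} now yields
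\[
\frac{\phi_{k+1}}{\omega(r_{k+1})}\le\frac12\,\frac{\phi_k}{\omega(r_k)}+c\|F\|_X .
\]
Hence $\phi(\rho)\le c\,\omega(\rho)\|F\|_X$ for all $\rho\le r$. By \eqref{eq:recover}, \eqref{est:X} and a finite covering of $\ol\Omega$, we conclude that $\|\nabla p\|_X\le c\|F\|_X$.

\smallskip
\emph{5) The $L^6$ bound.} If $F\in L^2$ vanishes on $B_r$, the above argument gives \eqref{est:means} without the term $\|F\|_X$. In the original variables we therefore have
\[
\|\cT F\|_{L^\infty(\Omega\cap B(x,r))}\le cr^{-3/2}\|\cT F\|_{L^2(\Omega\cap B(x,2r))}
\]
for $x\in\ol\Omega$, small $r$, and $F=0$ on $\Omega\cap B(x,3r)$. By Shen's theorem \cite[Theorem~3.3]{Sh}, an $L^2$-bounded operator on a bounded Lipschitz domain with this property is bounded on $L^q$ for all $2<q<\infty$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also holds on a cuboid parallel to the axes, with $\Sigma=\emptyset$, if $\ep_*,\mu_*,\sigma_*$ are diagonal. Indeed, outside Proposition~\ref{prop:ell} its proof uses only that $\Omega$ is Lipschitz, and the proposition is needed only for diagonal $\alpha$.

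To prove it in this case, reflect across all faces through a given boundary point. Then $\alpha$ is extended evenly and can be frozen to a constant. Each $F_i$ becomes its even extension times a product of signs, and we freeze the even extension. If $V=\cH^1_0$, the sign does not depend on $x_i$, so $\Div\hat F=0$, and we take $U=\nabla p$. If $V=\cH^1$, it depends only on $x_i$, so $\hat\alpha^{-1}\hat F$ is a gradient, and we take $U=\alpha\nabla p-F$. In both cases $\Div(\hat\alpha\nabla\hat U_i)=0$. This gives \eqref{est:frozen}, and steps 3)--5) carry over.
\end{rem}

\subsection{Curl--div estimates}
Let $G=\nabla\cH^1_0\times\nabla\cH^1$. This closed subspace of $L^2$ lies in the kernel of $\cM$. We use the regular decomposition of Costabel and McIntosh \cite[Section~4]{CM}. On a bounded Lipschitz domain, every $y\in\cH(\curl)$ can be written as $y=\nabla R_1y+R_2\curl y+Ky$, where $R_1$ and $R_2$ gain one derivative in $W^{k,q}$ for $1<q<\infty$, and $K$ is smoothing. The same holds on $\cH_0(\curl)$ with operators for which $R_1y\in\cH^1_0$. Consequently, each $y\in\cD$ has a part $y^\circ$ with
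\begin{equation}\label{est:CM}
y-y^\circ\in G,\qquad\|y^\circ\|_{W^{k+1,q}}\le c\big(\|\cM y\|_{W^{k,q}}+\|y\|_2\big).
\end{equation}

For $F\in L^2$, let $QF$ be the element of $G$ with $a_*QF-F\perp G$, and set $P=I-Qa_*$. Observe that $Q$ is block diagonal, that $Q\cM=0$, and that $P$ vanishes on $G$.

\begin{lem}\label{lem:P}
For all pairs $(Y,Y^-)$ in Proposition~\ref{prop:reg}, the operator $Q$ is bounded on $Y$, and
\[
\|Py\|_Y\le c\big(\|\cM y\|_{Y^-}+\|y\|_2\big)\qquad\text{for }y\in\cD\text{ with }\cM y\in Y^- .
\]
\end{lem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:ell}. In the smooth setting we use that $\cT$ is bounded on $\cH^k$ for $k\le3$ and $\alpha\in C^3$, by classical elliptic regularity. The second claim follows from $Py=Py^\circ$, \eqref{est:CM}, and the embeddings $\cH^1\subset L^6$ and $W^{1,6}\subset X$.
\end{proof}

\section{The regularity result and bounds in $\cH^3$}\label{sec:reg}

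By Lemma~\ref{lem:P}, it remains to control the gradient part of a solution. Applying $Q$ to \eqref{eq:lin} removes the unbounded operator $\cM$.

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
a) Let $m=a-a_*$. From $y=Py+Qa_*y$ and $Q\cM=0$ we obtain the Volterra equation
\begin{equation}\label{eq:volterra}
(I+Qm(t))y(t)=Py(t)+Q\Big[(ay+h)(0)-h(t)-\int_0^t(sy+f)\dd\tau\Big].
\end{equation}
We regard $Py$ as a given function. It belongs to $C(Y)$ by Lemma~\ref{lem:P}. For small $\delta_2$, the operator $Qm(t)$ has norm at most $\frac14$ on $L^2$ and on $L^6$. Moreover, \eqref{est:X} yields
\[
\|Qm(t)w\|_X\le c\delta_2\|w\|_X+c\|m(t)\|_X\|w\|_\infty\le\tfrac14\|w\|_X+K\|w\|_2,
\]
where $c\delta_2\le\frac18$ and only $K$ depends on $\sup_t\|m(t)\|_X$. So $Qm(t)$ has norm at most $\frac12$ for the equivalent norm $\|w\|_X+4K\|w\|_2$ on $X$. Equation \eqref{eq:volterra} is therefore uniquely solvable both in $C(L^2)$ and in $C(Y)$, and thus $y\in C(Y)$.

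\smallskip
b) Put $q=Q(a_*y+h)$. Then
\begin{equation}\label{eq:ode}
y=q+Py-Qh,\qquad q'+Qs_*q=-Q\big(s_*(Py-Qh)+f\big).
\end{equation}
The magnetic part $q_H$ is constant. It vanishes under \eqref{ass:flux}, since $\cR\perp\nabla\cH^1$.

On the electric part, $Qs_*$ acts as a bounded operator $L$ on the Banach space $Y\cap\nabla\cH^1_0$, which we complexify. The equation $(\lambda+L)\nabla p=g$ means that
\[
(\lambda\ep_*+\sigma_*)\nabla p-\ep_*g\perp\nabla\cH^1_0 .
\]
Since $\ep_*$ is symmetric, we have $\re\big((\lambda\ep_*+\sigma_*)\xi\cdot\ol\xi\big)\ge(\re\lambda+\gamma_c)\,\ep_*\xi\cdot\ol\xi$. Hence $\lambda+L$ is invertible for $\re\lambda>-\gamma_c$, by Proposition~\ref{prop:ell}, or by classical regularity if $Y=\cH^k$. As $L$ is bounded, the spectral mapping theorem gives $\|\e^{-tL}\|\le c\,\e^{-(\gamma+\gamma_c)t/2}$. Duhamel's formula for \eqref{eq:ode} yields
\[
|q|_Y\le c\big(\|q(0)\|_Y+|Py|_Y+|h|_Y+|f|_Y\big),
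\]
and \eqref{est:reg} follows from Lemma~\ref{lem:P}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H3}]
Let $n_0=\|u_0\|_{\cH^3}$. By interpolation, $\|u_0\|_{\cH^2}$ is small if $r$ is. Formulas \eqref{def:jets} give $\|u_k\|_{\cH^{3-k}}\le Cn_0$. So $u_0$ is admissible, and for small $r$ Theorem~\ref{thm:main} provides $u$ and $u_\infty$ with $N(v)\le Cn_0$, where $v=u'$. It also gives the last assertion.

By \cite[Theorem~5.3]{Sp}, there is a solution in $\bigcap_{k\le3}C^k([0,T_{\max}),\cH^{3-k})$. It can be continued as long as it is bounded in $\cH^3$ and its values stay in a compact subset of a ball on which $a$ is positive definite. By uniqueness it equals $u$. Let $\kappa\in(0,1]$ be small, independently of $R$, and take $T<T_{\max}$ with $\|u\|_{\cH^2}\le\kappa$ on $[0,T]$. Then $\|a(u)-a_*\|_{\cH^2}\le c\kappa$, and $s(u)=s_*$.

\smallskip
\emph{1) Time derivatives.} We apply \eqref{est:reg} to $v$ with $Y=\cH^1$, then to $v'$ with $Y=\cH^1$, and then to $v$ with $Y=\cH^2$. Each time the term $(a-a_*)y$ in $h$ is absorbed, since $\cH^2$ functions are multipliers of $\cH^1$ and $\cH^2$. The second application also uses $\|a'v\|_{\cH^1}\le c\|v\|_\infty\|v\|_{\cH^1}$, and the third uses $\|\cM v\|_{\cH^1}\le C(\|v'\|_{\cH^1}+\|v\|_{\cH^1})$. We obtain
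\[
|v'|_{\cH^1}+|v|_{\cH^2}\le Cn_0,\qquad\text{and hence}\qquad\|u\|_{\cH^2}+\|\cM u\|_{\cH^2}\le Cn_0\ \text{ on }[0,T].
\]

\smallskip
\emph{2) Boundedness in $\cH^3$.} Let $\hat u\in\cH^3$ be an equilibrium with $\|\hat u\|_{\cH^2}\le\kappa$. Then $y=u-\hat u$ solves \eqref{eq:lin} with the coefficients $a_*,s_*$, with $f=0$, and with $h=\int_0^1(a(\hat u+\tau y)-a_*)\dd\tau\;y$. Moser's inequalities give
\begin{equation}\label{est:moser}
\|h\|_{\cH^3}\le c\kappa\|y\|_{\cH^3}+c\big(1+\|u\|_{\cH^3}+\|\hat u\|_{\cH^3}\big)\|y\|_{\cH^2}.
\end{equation}
For $\hat u=0$ the right-hand side is at most $c\kappa\|u\|_{\cH^3}+Cn_0$. So \eqref{est:reg} with the rate $0$ yields $\|u\|_{\cH^3}\le Cn_0$. It follows that $\|u\|_{\cH^2}\le C\|u\|_2^{1/3}\le\kappa/2$ if $r$ is small. By continuity these bounds hold on $[0,T_{\max})$, and $T_{\max}=\infty$.

\smallskip
\emph{3) Decay in $\cH^3$.} The limit inherits the bounds $\|u_\infty\|_{\cH^3}\le Cn_0$ and $\|u_\infty\|_{\cH^2}\le\kappa$. For $\hat u=u_\infty$ the flux condition holds, and step~1) gives $|y|_{\cH^2}+|\cM y|_{\cH^2}\le Cn_0$. Now \eqref{est:reg} and \eqref{est:moser} imply $|y|_{\cH^3}\le Cn_0$.
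\end{proof}

\section{Optimality of the rate and of the Dini condition}\label{sec:opt}

\subsection{Admissible data}
We first show that admissible data emanate from $u_*$ in a dense set of directions.

\begin{lem}\label{lem:data}
For each $g\in X$ of small norm there is an admissible $u_0$ with
\[
\|u_0-u_*-(I-A)^{-3}g\|_X\le c\|g\|_X^2,\qquad\|u_0-u_*\|_X+z(u_0)\le c\|g\|_X .
\]
If $g\in Z$, then $b(H_0)-b(H_*)\in\cR$.
\end{lem}

\begin{proof}
The resolvent $R_A=(I-A)^{-1}$ is bounded on $X$. Indeed, $y=R_Ag$ satisfies $(a_*+s_*)y-a_*g=\cM y\perp G$. So Proposition~\ref{prop:ell} controls $y-y^\circ$ in terms of $g$ and $y^\circ$. With \eqref{est:CM} this bounds first $y$ in $L^6$, then $\cM y$ in $L^6$, and then $y$ in $X$.

We treat $w=(w_0,\dots,w_3)=(u_0-u_*,u_1,u_2,u_3)\in X^4$ as the unknown. Let $\theta_k$ be the formal $k$-th time derivative of $\theta(u)-\theta(u_*)$ at $t=0$. We supplement \eqref{def:jets} by the equation $\theta_0-3\theta_1+3\theta_2-\theta_3=a_*g$. The resulting system has the form
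\[
w_{k+1}=Aw_k+n_k\quad(k=0,1,2),\qquad w_0-3w_1+3w_2-w_3=g+n_3 .
\]
Here $n=n(w)$ is a pointwise expression with $\|n(w)\|_X\le c\|w\|_X^2$ for $\|w\|_X\le1$, by \eqref{ass:laws}. For given $n\in X^4$ the system is solved by
\begin{gather*}
y_2=R_A(g+n_3+n_0-2n_1+n_2),\qquad y_1=R_A(y_2+n_0-n_1),\qquad w_0=R_A(y_1+n_0),\\
w_1=w_0-y_1,\qquad w_2=y_2-w_0+2w_1,
\end{gather*}
with $w_3$ taken from the last equation. Note that $w_0,w_1,w_2\in\cD$. Inserting $n=n(w)$, we obtain a self-map of a closed ball of radius $c\|g\|_X$ in $X^4$. In the topology of $L^\infty$ this ball is compact and the map is continuous. Schauder's theorem gives a fixed point, and the estimates follow. The last claim holds because $(\theta_k)_H=(\cM u_{k-1})_H\in\cR$ for $k\ge1$.
\end{proof}

\subsection{The decay rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\pi$ be the projection onto $Z$ which is orthogonal for $\langle a_*\cdot,\cdot\rangle$. Its kernel consists of the fields $(0,H)$ with $\curl H=0$. These are fixed by $S(t)$, so $\pi$ commutes with $S(t)$.

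\smallskip
\emph{1) We have $\gamma_*\le\gamma_c$.} The infimum $\gamma_c$ is attained at some $x_0\in\ol{\Omega_i}$ and a unit vector $\xi$. Then $(\sigma_*-\gamma_c\ep_*)(x_0)\xi$ is orthogonal to $\xi$, and hence equals $\xi\times\zeta$ for some $\zeta$. Take $\ph_n\in C_c^\infty(\Omega_i)$ with $\|\ph_n\|_2=1$ and supports shrinking to $x_0$. Choose $k_n\to\infty$ with $\|\nabla\ph_n\|_2/k_n\to0$, and put
\[
p_n=k_n^{-1}\ph_n\e^{\mathrm{i}k_n\xi\cdot x},\qquad y_n=(\nabla p_n,\ p_n\zeta).
\]
Both $\cM y_n$ and $(s_*-\gamma_ca_*)y_n$ equal $(\mathrm{i}k_np_n\,\xi\times\zeta,0)+o(1)$ in $L^2$. Thus $(A+\gamma_c)\pi y_n\to0$, while $\|\pi y_n\|_2\ge\|\nabla p_n\|_2\to1$. So $-\gamma_c$ lies in the spectrum of $A$ on $Z$.

\smallskip
\emph{2) Let $0<\beta<\gamma_*$.} For $a=a_*$ and $s=s_*$, estimate \eqref{est:reg} holds with the rate $\beta$ by step~1). So does \eqref{est:decay}: one applies Duhamel's formula to $\pi y$, and \eqref{ass:flux} gives $(I-\pi)y=-(I-\pi)a_*^{-1}h$.

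The function $w=u-u_*$ solves \eqref{eq:lin} with these coefficients and
\[
h=\theta(u)-\theta(u_*)-a_*w,\qquad f=j(u)-j(u_*)-s_*w .
\]
The flux condition holds at all times, since $u_\infty=u_*$. Write $n(w)=\|w\|_X+\|w'\|_6+\|w''\|_2$. From $h'=(a(u)-a_*)w'$, the chain rule and \eqref{est:main}, we get
\[
\|h\|_2+\|h'\|_2+\|f\|_2\le C\e^{-\gamma t}\|w\|_2,\qquad n(h)+n(f)+\|h'''\|_2\le C\e^{-\gamma t}n(w).
\]
In the top order term $(a(u)-a_*)w'''$, the factor $\e^{-\gamma t}$ comes from $w'''$.

We work on $[t_0,T]$ with the weight $\e^{\beta(t-t_0)}$. Apply \eqref{est:decay} to $w$, $w'$ and $w''$, and then \eqref{est:reg} to $w'$ in $L^6$ and to $w$ in $X$. This gives
\[
|w|_2\le c\|w(t_0)\|_2+C\e^{-\gamma t_0}|w|_2,\qquad N(w)\le c\,n(w)(t_0)+C\e^{-\gamma t_0}N(w).
\]
For a fixed large $t_0$ the last terms are absorbed. On $[0,t_0]$ we have $n(w)\le C$ by \eqref{est:main}, and $\|w\|_2\le C\|w(0)\|_2$ by \eqref{eq:energy} and Gronwall's lemma. Both asserted inequalities follow.

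\smallskip
\emph{3) Sharpness.} Suppose that the first inequality holds for some $\beta$ and $K$. Let $g\in X\cap Z$ and $y=(I-A)^{-3}g$. For small $\tau>0$, Lemma~\ref{lem:data} applied to $\tau g$ yields data satisfying \eqref{ass:data} with $u_\infty=u_*$. By \eqref{est:main} we have $\|h'+f\|_2=O(\tau^2)$. Duhamel's formula thus gives $u(t)-u_*=\tau S(t)y+O(\tau^2)$ in $L^2$ for each fixed $t$. Hence $\|S(t)y\|_2\le K\e^{-\beta t}\|y\|_2$.

The space $X\cap Z$ contains $a_*^{-1}(\phi,\curl\psi)$ for all test fields $\phi,\psi$, so it is dense in $Z$. The vectors $y$ are then dense in $Z$ as well, and $\beta\le\gamma_*$.
\end{proof}

\subsection{Failure without the Dini condition}
The time integral of a decaying electric field solves a linear elliptic problem which does not involve the nonlinearity. It therefore suffices to make the solution of that problem irregular.

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
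\emph{1) The domain.} Let $r=|x|$ and $g(r)=r^{-1}\int_0^r(r-\rho)\omega(\rho)\dd\rho$. In steps 1) and 2), primes denote derivatives in $r$. Since $\omega$ is concave and nondecreasing, we have
\begin{equation}\label{est:g}
\tfrac16r\omega\le g\le\tfrac12r\omega,\qquad0\le g'\le\tfrac12\omega,\qquad0\le g''\le\omega/r,\qquad\Delta g=g''+2g'/r=\omega/r .
\end{equation}
In particular, $g(|x|)$ is of class $C^{1,\omega}$, and it is $C^2$ away from $0$.

Take a smooth bounded convex domain $\Omega_0$ which is symmetric about the plane $\{x_3=1\}$ and agrees with $\{x_3>0\}$ in $B(0,\frac12)$. Let $\chi\in C_c^\infty(B(0,3))$ be equal to $1$ on $B(0,2)$. For $x_3\le1$ we set
\[
\Psi(x)=x+\chi(x/r_0)\,g(|x|)\,e_3,
\]
and we extend $\Psi$ so that it commutes with the reflection in $\{x_3=1\}$. For small $r_0$ the derivative of $\Psi$ is close to $I$, so $\Psi$ is a $C^{1,\omega}$ diffeomorphism of $\RR^3$. The domain $\Omega=\Psi^{-1}(\Omega_0)$ is symmetric and of class $C^{1,\omega}$. In $B(0,2r_0)$ it is given by $x_3+g(r)>0$.

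\smallskip
\emph{2) An unbounded gradient.} Let $F=\ph(x_1,x_2)\zeta(x_3)e_3\ne0$ be smooth and supported near $(0,0,1)$. Here $\ph\ge0$, and $\zeta$ is even about $1$ and nondecreasing for $x_3\le1$. Let $p\in\cH^1_0(\Omega)$ solve $-\Delta p=\Div F$. Then $p$ is continuous on $\ol\Omega$ and odd about $\{x_3=1\}$. In $\Omega\cap\{x_3<1\}$ it is superharmonic and nonzero, and hence positive. We compare it with
\[
\psi(x)=\ell(r)\,(x_3+g(r)),\qquad\ell(r)=\exp\Big(\kappa\int_r^1g(\rho)\rho^{-2}\dd\rho\Big),\qquad0<\kappa\le1 .
\]
By \eqref{est:g}, we have $r|\ell'|+r^2|\ell''|\le c\kappa\,\omega\ell$ for $r\le1$. Therefore
\[
\Delta\psi=\ell\omega/r+2\nabla\ell\cdot\nabla(x_3+g)+(x_3+g)\Delta\ell\ge(1-c\kappa)\,\ell\omega/r .
\]
We fix $\kappa$ so small that $\Delta\psi\ge0$ and $\ell(r)\le r^{-1/2}$. Then $\psi$ is continuous and vanishes on $\Gamma\cap B(0,2r_0)$. As $\Gamma$ is $C^2$ near $\partial B(0,r_0)$, Hopf's lemma gives $p\ge c_0\psi$ on $\Omega\cap\partial B(0,r_0)$ for some $c_0>0$. The maximum principle extends this inequality to $\Omega\cap B(0,r_0)$. Since \eqref{ass:dini} fails, we infer
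\[
\frac{p(re_3)-p(0)}{r}\ge c_0\,\ell(r)\longrightarrow\infty\qquad\text{as }r\to0 .
\]
So $\nabla p$ is unbounded.

For part b) we pass to $\Omega_0$ with the conductivity
\[
\sigma=\big((\det D\Psi)^{-1}D\Psi\,D\Psi^\top\big)\circ\Psi^{-1}\in C^\omega,
\]
and replace $p$ by $p\circ\Psi^{-1}$. In both cases $\sigma=I$ near the support of $F$, and
\begin{equation}\label{eq:bad}
p\in\cH^1_0,\qquad-\Div(\sigma\nabla p)=\Div F,\qquad\nabla p\notin L^\infty .
\end{equation}

\smallskip
\emph{3) The Maxwell system.} For small $\tau>0$ let $E_0^\tau=d^{-1}(\tau F)$, using the local inverse of $d$ at $0$. The fields $u_0^\tau,\dots,u_3^\tau$ are smooth, are supported in the support of $F$, and tend to $0$ with all derivatives.

Suppose that $u$ is a weak solution with $\int_0^\infty\|u(t)\|_\infty\dd t<\infty$. Then $(\hat E,\hat H)=\int_0^\infty u\dd t$ is bounded. In the integrated equation we let $t\to\infty$ along a sequence with $\|u(t)\|_\infty\to0$. As $\cM$ is closed, we obtain $(\hat E,\hat H)\in\cD$ and
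\[
\curl\hat E=0,\qquad\sigma\hat E-\tau F=\curl\hat H .
\]
The boundary is connected, so $\hat E=\nabla\hat p$ for some $\hat p\in\cH^1_0$. Taking the divergence, we find $\Div(\sigma\nabla\hat p)=\tau\Div F$. By \eqref{eq:bad}, the field $\hat E=-\tau\nabla p$ is unbounded, which is a contradiction.
\end{proof}

\end{document}
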